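# A short proof of R-triviality for groups of type $F_4$ from the first Tits construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the automorphism group of a first Tits construction Albert algebra is $R$-trivial in characteristic $\neq 2,3$. Besides textbook facts on Albert algebras, it uses dimension counts, the Cayley transform and the ordinary Skolem–Noether theorem. The same lemmas show that the group is in fact a rational variety.

## 1. Introduction

Let $K$ be a field of characteristic $\ne 2,3$. A *path* in an algebraic group is a rational map from $\mathbb A^1$ to the group that is defined at $0$ and $1$. The group is *$R$-trivial* if, for every extension $F/K$, each $F$-point is joined to the identity by a path over $F$.

**Theorem 1.** *Let $A$ be an Albert algebra over $K$ arising from the first Tits construction. Then $\mathbf{Aut}(A)$ is $R$-trivial.*

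**Earlier proofs.** This is the main theorem of Alsaody, Chernousov and Pianzola [ACP1]. They show that the structure group is transitive on invertible elements, using Tits indices of type $D_4$, cohomological invariants and Gille's norm principle. (Transitivity also follows from Petersson–Racine [PR, Cor. 4.9].) They then quote Thakur's theorem [T1, T2] that the structure group is $R$-trivial. That theorem was extended to all Albert algebras in [ACP2, T5].

Thakur gave two further proofs of Theorem 1, valid in all characteristics [T3, T4]. The second covers every Albert algebra that is isomorphic to all its isotopes. These proofs use [PR], the weak Skolem–Noether theorem of Garibaldi–Petersson [GP], and the $R$-triviality of stabilizers of nine-dimensional subalgebras. The last ingredient rests on norm principles (see [Me, T2, ACP2]).

**What is new.** The proof in §3 uses none of these results, and no Galois cohomology.

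- Transitivity is proved by solving four linear equations (Lemma 1).
- The norm principle is replaced by the inequality $9+10>18$ (Lemma 2).
- The theorem of [GP] and the analysis of stabilizers of cubic subfields are replaced by one application of the ordinary Skolem–Noether theorem (Lemma 3).

In §4, which is not needed for Theorem 1, the same lemmas give a stronger result. I know of no earlier proof even of stable rationality.

**Theorem 2.** *For $A$ as in Theorem 1, the variety $\mathbf{Aut}(A)$ is rational over $K$.*

**Borrowed ideas.** Two devices come from Thakur's work [T1, T2, T5]. One is to pass to the subalgebra generated by a cubic subfield and its image. The other is to make an automorphism act nontrivially on a cyclic subfield and then adjoin a fixed element. The similarities (3) and (4) below are special cases of formulas in [T2]. The linear algebra in Lemma 1 is modelled on Haile's proof [H] of Wedderburn's cyclicity theorem. Dimension counts like that in Lemma 2 are familiar from the theory of unitary Whitehead groups.

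## 2. Textbook facts

In an associative algebra of degree 3, we write $N$, $T$ and $x^\#$ for the reduced norm, reduced trace and adjoint. Thus $xx^\#=N(x)$, $(xy)^\#=y^\#x^\#$, and
$$N(x+y)=N(x)+T(x^\#y)+T(xy^\#)+N(y).$$
We use the following facts from [J, Ch. VI, IX], [KMRT, Ch. IX] and [SV].

**(F1)** An Albert algebra $A$ has a cubic norm $N_A$, and each $a\in A$ is a root of the polynomial $N_A(t1-a)$. Let $\mathbf G$ be the structure group, that is, the group of similarities of $N_A$. The stabilizer of $1$ in $\mathbf G$ is $\mathbf H=\mathbf{Aut}(A)$. It is connected of type $F_4$, and each of its maximal tori fixes a three-dimensional subspace of $A$. If $N_A(a)\neq0$, the operator $U_a\colon x\mapsto 2a(ax)-a^2x$ lies in $\mathbf G(K)$.

**(F2)** A first Tits construction is $A=D\oplus D\oplus D$, where $D$ is central simple of degree 3. It has unit $(1,0,0)$ and norm
$$N_A(x,y,z)=N(x)+\mu N(y)+\mu^{-1}N(z)-T(xyz),\qquad \mu\in K^\times. \tag{1}$$
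The first summand is the Jordan algebra of $D$. Either $A$ is split, or it is a division algebra, meaning that $N_A$ is anisotropic. In the second case $K$ is infinite and $D$ is a division algebra. By Wedderburn's theorem, $D$ then contains a cyclic cubic extension of $K$.

**(F3)** In an Albert division algebra $A$, a cubic subfield and an element outside it generate a subalgebra $S$ of dimension 9. Indeed, $S\ne A$ by the Shirshov–Cohn theorem, and proper subalgebras have dimension 1, 3 or 9.

One has $S=\operatorname{Sym}(B,\tau)$, where $B$ is central simple of degree 3 over a quadratic étale $K$-algebra $E$, possibly $K\times K$, and $\tau$ is a unitary involution. Moreover $A=S\oplus B$, with
$$N_A(s,x)=N(s)+\nu N(x)+\overline{\nu N(x)}-T\big(sxu\tau(x)\big) \tag{2}$$
for some invertible $u\in S$ and $\nu\in E$. The bar denotes conjugation in $E$. See [KMRT, 37.12, 39.14, 39.18].

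**(F4)** In the situation of (F3), every automorphism of $S$ extends to a $K$-automorphism of $(B,\tau)$ [KMRT, §37.B]. Define a second unitary involution by $\tau'(x)=u\tau(x)u^{-1}$. The automorphisms of $A$ that fix $S$ pointwise are the maps $(s,x)\mapsto(s,xq)$ with $q\in\mathbf{SU}(B,\tau')(K)$ [KMRT, §39.B].

## 3. Proof of Theorem 1

First Tits constructions are preserved by extension of scalars, so it suffices to treat $K$-points. If $A$ is split, then $\mathbf H(K)$ is generated by root subgroups and the assertion is clear.

Assume from now on that $A$ is a division algebra. Fix a cyclic cubic subfield $L\subset D\subset A$ and a generator $\sigma$ of its Galois group.

Let $\mathcal R$ be the set of elements of $\mathbf G(K)$ that are joined to the identity by a path in $\mathbf G$. It is a subgroup, since paths can be multiplied and inverted pointwise. Restricting to lines gives the following principle.

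> $(*)$ If a rational map from an affine space to $\mathbf G$ takes the value $\mathrm{id}$ at a $K$-point, then all its values at $K$-points lie in $\mathcal R$.

So $\mathcal R$ contains the nonzero scalars. It also contains the maps
$$m_d(x,y,z)=(dx,\ yd,\ d^{-1}zd^\#),\qquad d\in D^\times, \tag{3}$$
which multiply each term of (1) by $N(d)$.

**Lemma 1.** *The group $\mathbf G(K)$ is transitive on $A\setminus\{0\}$. There is a rational map $r\colon A\dashrightarrow\mathbf G$, defined at $1$, with $r(1)=\mathrm{id}$ and $r(a)a=1$.*

*Proof.* Let $a=(x,y,z)\neq0$ and put $x'=x^\#-yz$. For $w=m_d(a)$, formula (1) gives
$$N_A(t1-w)=t^3-T(dx)\,t^2+T(x'd^\#)\,t-N_A(w).$$

Choose $c\in D\setminus\{0\}$ with $T(Lcx)=0$. This is three linear equations in nine unknowns. Then choose $\ell\in L\setminus\{0\}$ with $T(x'c^{-1}\ell)=0$, which is one equation in three unknowns.

For $d=\ell^{-1}c$ we have $d^\#=N(d)c^{-1}\ell$, so both middle coefficients vanish. Hence $U_w(w)=w^3=N_A(w)1$. The similarity $N_A(w)^{-1}U_wm_d$ therefore sends $a$ to $1$.

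An anisotropic form stays anisotropic over a purely transcendental extension. So we may apply the above to the generic element of $A$. This gives a rational map $r_0\colon A\dashrightarrow \mathbf G$ with $r_0(a)a=1$. Choose a $K$-point $a_0$ in its domain and put $g=r_0(a_0)$. Then $g^{-1}1=a_0$, and $r(a)=r_0(g^{-1}a)\,g^{-1}$ has the required properties. ∎

**Lemma 2.** *Let $S$, $B$, $\tau$, $\tau'$ be as in (F3) and (F4).*

(a) *For every $b\in B^\times$, the map $s\mapsto bs\tau(b)$ on $S$ extends to an element of $\mathcal R$.*

(b) *The eight-dimensional group $\mathbf{SU}(B,\tau')$ is rational.*

(c) *Every automorphism $\alpha$ of $S$ with $\alpha^3=\mathrm{id}$ extends to an automorphism of $A$, and all such extensions lie in $\mathcal R$.*

*Proof.* (a) Put $S'=\operatorname{Sym}(B,\tau')=uS$. Its nonzero elements are invertible, because $N_A$ is anisotropic.

The $K$-subspaces $bS'$ and $E+S'$ of $B$ have dimensions 9 and 10, and $\dim_KB=18$. So they meet nontrivially, and
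$$b=cp^{-1}\quad\text{with invertible } c\in E+S',\ p\in S'.$$
Since $c\in E+S'$, it commutes with $\tau'(c)$. Hence $q=c\,\tau'(c)^{-1}$ satisfies $q\tau'(q)=1$, that is, $qu\tau(q)=u$. Put $n=N(b)$. As $N(p)\in K$, we have $N(q)=n/\bar n$. Define
$$g(s,x)=\big(bs\tau(b),\ \bar n\,\tau(b)^{-1}xq\big). \tag{4}$$
Its second component $x_1$ satisfies
$$N(x_1)=n\bar n\,N(x),\qquad x_1u\tau(x_1)=n\bar n\;\tau(b)^{-1}\,xu\tau(x)\,b^{-1}.$$
Thus $g$ multiplies each term of (2) by $n\bar n$, so $g\in\mathbf G(K)$.

These formulas define $g$ as a rational function of $(c,p)\in(E+S')\times S'$, with value $\mathrm{id}$ at $(1,1)$. By $(*)$, $g\in\mathcal R$.

(b) This is well known, and here is a direct argument. The substitution $q=(h+1)(h-1)^{-1}$ is a birational involution of $B$. It turns $\tau'(q)q=1$ into $\tau'(h)=-h$. Since $N(h+1)-N(h-1)=2T(h^\#)+2$, it turns $N(q)=1$ into $T(h^\#)=-1$.

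So the group is birational to a smooth quadric in the space of $\tau'$-skew elements. Its $K$-points are dense [B, 18.3], so the quadric has a $K$-point and is rational.

(c) By (F4), $\alpha$ extends to an automorphism $\beta$ of $(B,\tau)$. Then $\beta^4$ also extends $\alpha$, and it is $E$-linear. By Skolem–Noether it is conjugation by some $b\in B^\times$. Since it commutes with $\tau$, the element $\lambda=\tau(b)b$ is central and symmetric, so $\lambda\in K^\times$.

Thus $\alpha(s)=\lambda^{-1}bs\tau(b)$. By (a), $\alpha$ extends to some $\theta\in\mathcal R$. It fixes $1$, so it is an automorphism.

By (F4), any other extension differs from $\theta$ by a map $(s,x)\mapsto(s,xq)$ with $q\in\mathbf{SU}(B,\tau')(K)$. By (b), this group has a dense open subset $\Omega$ that is isomorphic to an open subset of $\mathbb A^8$. As $\Omega(K)$ is dense, we can write $q=q_1q_0^{-1}$ with $q_0,q_1\in\Omega(K)$. Letting $q_1$ vary in $\Omega$ and applying $(*)$ shows that the map lies in $\mathcal R$. ∎

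**Lemma 3.** *For every unital algebra embedding $f\colon L\to A$ there is $g\in\mathcal R$ with $g(f(\ell))=\ell$ for all $\ell\in L$.*

*Proof.* By (F3), $L$ and $f(L)$ lie in a common nine-dimensional subalgebra $S=\operatorname{Sym}(B,\tau)$. Since $L$ is generated by one element, both the inclusion and $f$ are embeddings of $L$ into the associative algebra $B$.

Apply Skolem–Noether to $L\otimes_K E$, working in each factor if $E=K\times K$. It gives $b\in B^\times$ with $bf(\ell)=\ell b$ for all $\ell\in L$. Applying $\tau$ gives $f(\ell)\tau(b)=\tau(b)\ell$. So $e=b\tau(b)$ satisfies
$$\ell e=bf(\ell)\tau(b)=e\ell.$$
The centralizer of $L$ in $B$ is $L\otimes_K E$, and $e$ is symmetric. Hence $e\in L^\times$.

By Lemma 2(a), some $g_0\in\mathcal R$ satisfies $g_0(f(\ell))=e\ell$ for all $\ell$. Since $m_e$ acts on $L$ as multiplication by $e$, we can take $g=m_e^{-1}g_0$. ∎

**Lemma 4** (well known; compare [T2, Thm. 4.1]). *The fixed space of any automorphism $\psi$ of $A$ has dimension at least 3.*

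*Proof.* The condition $\operatorname{rank}(\psi-\mathrm{id})\le24$ is closed. By (F1) it holds on the union of the maximal tori, which is dense in $\mathbf H$. ∎

**Proof of Theorem 1.** Let $\phi\in\mathbf H(K)$. Lemma 3, applied to $f=\phi\circ\sigma^{-1}$, gives $g\in\mathcal R$ such that $\psi=g\phi$ restricts to $\sigma$ on $L$. In particular $\psi(1)=1$, so $\psi$ is an automorphism.

By Lemma 4, $\psi$ fixes some $v\notin K$. As $\sigma$ fixes only $K$, we have $v\notin L$. So $L$ and $v$ generate a nine-dimensional subalgebra, on which $\psi$ induces an automorphism of order 3. Lemma 2(c) gives $\psi\in\mathcal R$, and hence $\phi\in\mathcal R$.

Let $\gamma$ be a path in $\mathbf G$ from $\mathrm{id}$ to $\phi$. Both endpoints fix $1\in A$. By Lemma 1,
$$t\longmapsto r\big(\gamma(t)1\big)\,\gamma(t)$$
is therefore a path from $\mathrm{id}$ to $\phi$. Its values fix $1$, so it is a path in $\mathbf H$. ∎

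## 4. Rationality

We now prove Theorem 2. Split groups are rational by the Bruhat decomposition, so we keep the assumptions and notation of §3. We write $\approx$ for birational equivalence over $K$. We need three more standard facts (see [J, KMRT, SV]).

- The group $\mathbf G$ is connected of dimension 79.
- The subgroup $\mathbf M\subset\mathbf H$ fixing $L$ pointwise is a form of $\mathbf{Spin}_8$, of dimension 28.
- In a split Albert algebra, the elements of rank one form a rational variety of dimension 17, stable under the structure group. It is the cone over the Cayley plane $E_6/P_1$, with the vertex removed.

### Step 1. The group $\mathbf M$ is rational

Let $X\subset\mathbf H$ be the variety of automorphisms that restrict to $\sigma$ on $L$. It has a $K$-point by Lemma 3, so $X\cong\mathbf M$. Put $F=K(X)$ and let $\psi\in X(F)$ be the generic point. Since $\mathbf M$ is unirational [B, 18.2], $A_F$ is a division algebra.

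Let $v=(x,y,z)\in A_F$ be fixed by $\psi$. Then $N_A(v+\ell)=N_A(v+\sigma\ell)$ for all $\ell\in L$. By (1),
$$N_A(v+\ell)=N_A(v)+T\big(\ell(x^\#-yz)\big)+T(\ell^\#x)+N(\ell).$$
Compare the terms of degree 1 and 2 in $\ell$, and note that the elements $\ell^\#$ span $L$. For the two-dimensional space $L_0=(1-\sigma)L$ we obtain
$$T(L_0x)=0,\qquad T\big(L_0(x^\#-yz)\big)=0. \tag{5}$$

Fix a four-dimensional $K$-subspace $W$ with $L\subset W\subset D$. Given (5), the requirement $T(Wx)=0$ imposes only two more linear conditions. By Lemma 4, some fixed vector $v\ne0$ satisfies it. Then $v\notin L_F$, since the trace form of $L$ is nondegenerate. If $y\neq0$, scale $v$ so that one coordinate of $y$, in a $K$-basis of $D$, equals 1.

Let $k\subset F$ be the field generated over $K$ by the coordinates of $v$. We claim that $k$ is generated by at most 20 elements. The component $x$ lies in $W^\perp\otimes_K F$, so it needs 5. If $y=0$, then $5+9$ elements suffice. Otherwise $y$ needs 8. In that case $y$ is invertible, so (5) gives two independent linear equations for $z$ over $K(x,y)$, and $z$ needs 7. The total is $5+8+7=20$.

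Let $S=\operatorname{Sym}(B,\tau)\subset A_k$ be the $k$-subalgebra generated by $L_k$ and $v$. The map $\psi$ preserves $L_k$ and fixes $v$, so it induces a $k$-automorphism of $S$ of order 3. By Lemma 2(c) over $k$, this automorphism extends to some $\theta\in\mathbf H(k)$. By (F4) over $F$, the map $\theta^{-1}\psi$ is given by a point $q\in\mathbf{SU}(B,\tau')(F)$. The matrix entries of $\psi$ generate $F$, so $F=k(q)$.

Now $F/K$ has transcendence degree $28=20+8$. This forces $k/K$ to be purely transcendental of degree 20, and $q$ to be the generic point of the $k$-group $\mathbf{SU}(B,\tau')$. By Lemma 2(b), $F/k$ is purely transcendental too. Hence $\mathbf M\approx\mathbb A^{28}$.

### Step 2. The $\mathbf G$-orbit of the inclusion $\iota\colon L\to A$ is rational

Let $Y=\mathbf G\iota\subset\operatorname{Hom}_K(L,A)$ be this orbit. The stabilizer of $\iota$ is $\mathbf M$, so $\dim Y=79-28=51$.

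The trace form of $L$ identifies $\operatorname{Hom}_K(L,A)$ equivariantly with $A\otimes_KL$. This is a split Albert algebra over $L$, by (F2). Let $C$ be its variety of elements of rank one.

Under this identification, $\iota$ becomes the separability idempotent of $L\otimes_KL\cong L^3$. That idempotent is primitive, so it has rank one. Therefore $Y$ lies in the Weil restriction $\operatorname{Res}_{L/K}C$, which is irreducible and rational of dimension $3\cdot17=51$. So $Y$ is open in it, and $Y\approx\mathbb A^{51}$.

### Step 3. Conclusion

Let $O=\mathbf H\iota$, which consists of the $f\in Y$ with $f(1)=1$. With $r$ as in Lemma 1, the rational maps
$$f\mapsto\big(f(1),\ r(f(1))\circ f\big),\qquad (a,f')\mapsto r(a)^{-1}\circ f'$$
are mutually inverse. Thus $Y\approx\mathbb A^{27}\times O$.

In particular $K(O)$ lies in a purely transcendental extension of $K$, so $A$ remains a division algebra over $K(O)$. Apply Lemma 3 to the generic point $f$ of $O$. It gives $g\in\mathbf G(K(O))$ with $g\circ f=\iota$. This $g$ fixes $1$, so $g^{-1}$ is a rational section of the orbit map $\mathbf H\to O$. Therefore
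$$\mathbf H\ \approx\ O\times\mathbf M\ \approx\ O\times\mathbb A^{28}\ \approx\ Y\times\mathbb A^1\ \approx\ \mathbb A^{52}.$$
This proves Theorem 2. ∎
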